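\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Finite subset spaces and order complexes of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a metric space $X$, let $X(n)$ be the space of its nonempty subsets
with at most $n$ points, under the Hausdorff metric. Using Bergman's
description of the order complex of a lattice, we construct a
$20n$-Lipschitz retraction $X(n)\to X(n-1)$ for every normed space $X$,
answering a question of Kovalev. The bound has the best possible order.
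It holds for Hadamard spaces too, and improves the order of the earlier
bounds for these and for Hilbert spaces.

The same method shows that if $X$ is an absolute Lipschitz retract, then
so are $X(n)$ and Almgren's space of unordered $n$-tuples in $X$. It also
gives a Kirszbraun theorem for multiple-valued maps between Hilbert
spaces, with a constant independent of both dimensions.
\end{abstract}
\maketitle

\section{Merging points by means of $\Delta(\Pi_n)$}\label{S.constr}

Our basic construction is easiest to see in a normed space, where it is
just an average. We describe it there, and then explain the lattice from
which it comes.

\subsection{The construction}\label{S2.constr}
The spaces $X(n)$ were introduced by Borsuk and Ulam \cite{BU}. With the
Hausdorff metric $d_H$ they form an increasing sequence
$X=X(1)\subseteq X(2)\subseteq\cdots$. Kovalev \cite{K16} showed that if
$X$ is a Hilbert space, each term is a Lipschitz retract of the next, and
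asked whether this is so for Banach spaces in general.

Let $A=\{x_1,\dots,x_n\}$ have exactly $n$ points, and let
$\delta=\delta(A)$ be the least distance between two of them. A retraction
must make some of these points coincide. The obvious plan, to replace a
closest pair by its midpoint, fails: applied to
$\{0,1,10,11+e\}\subseteq\mathbb{R}$, it jumps as $e$ passes through $0$.
Merging all points that lie within $2\delta$ of each other only moves the
jump elsewhere.

So let us use all thresholds between $\delta$ and $2\delta$ at once. A
finite set is {\em $t$-connected} if any two of its points are joined by a
sequence of its points with steps of length $\leq t$. The maximal
$t$-connected subsets of a finite set are its {\em $t$-clusters}. Let
$C_i(t)$ be the set of $j$ such that $x_j$ lies in the $t$-cluster of
$x_i$ in $A$; thus $C_i(t)=\{i\}$ for all real $t<\delta$. We move $x_i$
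to
\begin{equation}\label{d.r}
r_i\ =\ \int_1^2 \frac{1}{|C_i(u\delta)|}\sum_{j\in C_i(u\delta)}x_j\ du.
\end{equation}
If $x_i,x_j$ are a closest pair, then $C_i(t)=C_j(t)$ for all
$t\geq\delta$, so $r_i=r_j$. We shall see in \S\ref{S.retr} that
$A\mapsto\{r_1,\dots,r_n\}$ is Lipschitz.

\subsection{The order complex behind it}\label{S2.Delta}
Let $\mathrm{cl}$ be a closure operator on a finite set $E$, with lattice
of closed sets $L$. Bergman \cite[\S\S1.2,\,2.2]{B} realizes the order
complex $\Delta(L)$ as the set of functions $\phi\colon E\to[0,1]$ whose
level sets $\phi_s=\{e\mid\phi(e)\geq s\}$, for $0<s\leq1$, are all closed.
A point of $\Delta(L)$ is then a monotone path $s\mapsto\phi_s$ in $L$,
and its barycentric coordinates are the times that the path spends at the
elements of $L$.

In this picture one operates on points of $\Delta(L)$ level by level.
Closing each level set retracts the cube $[0,1]^E$ onto $\Delta(L)$
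\cite[\S5.1]{B}. Two functions are close in the supremum metric when the
level sets of each are squeezed between nearby level sets of the other
\cite[\S2.1]{B}, and monotone operations preserve such a squeeze. Bergman
uses this to show that meet and join are continuous. It shows equally that
his retraction does not increase distances.

Now let $E$ be the set of two-element subsets of $\{1,\dots,n\}$, and
$\mathrm{cl}$ transitive closure, so that $L$ is the partition lattice
$\Pi_n$. To $A$ we attach the point of the cube given by
\[
\phi(\{j,k\})\ =\ \max\bigl(0,\ 2-d(x_j,x_k)/\delta\bigr).
\]
Its retraction to $\Delta(\Pi_n)$ is the path whose value at $s$ is the
partition into $(2-s)\delta$-clusters. Each vertex of $\Delta(\Pi_n)$
prescribes a way of merging the $x_i$, namely by averaging over blocks,
and \eqref{d.r} extends these prescriptions affinely over the simplices.
An average of arbitrary partitions would pull the merged points apart
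again. But a simplex is a {\em chain} of partitions, so points merged at
its lowest vertex stay merged throughout it.

The path of partitions used here is the single-linkage dendrogram of $A$.
Its stability is well known \cite{CM}, as is the relation between
dendrograms and $\Delta(\Pi_n)$ \cite{AK}. Averaging over a random scale
is likewise a familiar device in Lipschitz extension theory \cite{LN}.
What I believe to be new is the combination, and its application to the
problems below.

\subsection{Conventions}\label{S2.conv}
\begin{convention}\label{C.main}
Normed spaces are real. A {\em Hadamard space} is a complete
$\mathrm{CAT}(0)$ space. We put $\delta(A)=0$ if $A\in X(n)$ has fewer than
$n$ points. The unit mass at a point $a$ is written $\mathbf{1}_a$. For
finitely supported probability measures $\mu,\nu$ on a metric space,
$W(\mu,\nu)$ is the least mean distance $\E\,d(a,a')$ over all couplings
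$(a,a')$ of $\mu$ and $\nu$.
\end{convention}

Recall that $W$ is a metric and is jointly convex. All our integrals over
thresholds are integrals of step functions.

\subsection{Two estimates}\label{S2.est}
The first estimate bounds the effect of replacing one set by another, when
both are squeezed between the same two sets.

\begin{lemma}\label{L.squeeze}
Let $x_1,\dots,x_n$ be points of a metric space, not necessarily distinct.
For nonempty $J\subseteq\{1,\dots,n\}$ write $x(J)=\{x_j\mid j\in J\}$ and
$\mu_J=|J|^{-1}\sum_{j\in J}\mathbf{1}_{x_j}$. Suppose that
$\emptyset\neq I\subseteq J\cap J'$, that $J\cup J'\subseteq K$, and that
$x(K)$ is $\tau$-connected. Then both $d_H(x(J),x(J'))$ and
$W(\mu_J,\mu_{J'})$ are at most $\tau\,(|K|-|I|)$.
\end{lemma}

\begin{proof}
Any point of $x(K)$ can be joined to $x(I)$ by steps of length $\leq\tau$
within $x(K)$. A shortest such sequence has at most $|K|-|I|$ steps. This
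gives the first bound.

Both measures dominate $|K|^{-1}\sum_{i\in I}\mathbf{1}_{x_i}$. Leave that
part in place. What remains has mass $(|K|-|I|)/|K|$, and has to be moved
no farther than the diameter of $x(K)$, which is at most $\tau|K|$. This
gives the second bound.
\end{proof}

The second estimate says that along a monotone path, these effects
telescope.

\begin{lemma}\label{L.telescope}
If $N\colon\mathbb{R}\to[1,n]$ is nondecreasing, $p<q$, and
$\eta,\eta'\geq0$, then
\[
\int_p^q\bigl(N(t+\eta)-N(t-\eta')\bigr)\,dt\ \leq\ (\eta+\eta')(n-1).
\]
\end{lemma}

\begin{proof}
The integral equals
$\int_{q-\eta'}^{q+\eta}N-\int_{p-\eta'}^{p+\eta}N$.
\end{proof}

\subsection{How the sections depend on one another}
Both \S\ref{S.retr} and \S\ref{S.ext} use the two lemmas above, and
neither uses the other. The examples in \S\ref{S.more} refer to both.

\section{Kovalev's question on retractions, and the rate of growth}
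\label{S.retr}

\subsection{Normed spaces, and others}\label{S2.retr}
Kovalev's retraction for Hilbert spaces lets the points move under the
gradient flow of the sum of their mutual distances, until two of them
collide. Its Lipschitz constant is of order $n^{3/2}$ \cite{K16}.
Ba\v{c}\'ak and Kovalev \cite{BK} carried this over to Hadamard spaces,
with a constant of order $n^2$. For a general normed space, Akofor
\cite{A} obtained Lipschitz retractions $X(n)\to X(n-1)$ when $n\leq3$,
and for larger $n$, retractions that are H\"older continuous on bounded
sets. See \cite{K22} for more on the problem.

Our construction needs only a way of taking averages.

\begin{definition}\label{D.bary}
A {\em barycenter map} on a metric space $X$ assigns to each finitely
supported probability measure $\mu$ on $X$ a point $\beta(\mu)\in X$, so
that $\beta(\mathbf{1}_a)=a$ and $d(\beta(\mu),\beta(\nu))\leq W(\mu,\nu)$.
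\end{definition}

On a convex subset of a normed space, the ordinary mean is such a map. On
a Hadamard space, so is the map taking $\mu$ to the point that minimizes
$\int d(\,\cdot\,,a)^2\,d\mu(a)$ \cite{S}.

\begin{theorem}\label{T.retr}
Let $X$ be a metric space with a barycenter map; for instance, a normed
space or a Hadamard space. Then for every $n\geq2$ there is a
$20n$-Lipschitz retraction $r\colon X(n)\to X(n-1)$.
\end{theorem}

\begin{proof}
On $X(n-1)$ let $r$ be the identity. If $A=\{x_1,\dots,x_n\}$ has $n$
points and $\delta=\delta(A)$, put
\[
\nu_i=\int_1^2\mu_{C_i(u\delta)}\,du,\qquad
r(A)=\{\beta(\nu_1),\dots,\beta(\nu_n)\}.
\]
This does not depend on the numbering of $A$. If $x_i,x_j$ are a closest
pair then $\nu_i=\nu_j$, so $r(A)\in X(n-1)$. For $u\leq 2$ the points of
the $u\delta$-cluster of $x_i$ lie within $2(n-1)\delta$ of $x_i$. Hence
$W(\nu_i,\mathbf{1}_{x_i})\leq2(n-1)\delta$, and for every $A\in X(n)$,
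\begin{equation}\label{d.move}
d_H(r(A),A)\ \leq\ 2(n-1)\,\delta(A).
\end{equation}

Now take $A,A'\in X(n)$. Write $\eps=d_H(A,A')$, $\delta=\delta(A)$ and
$\delta'=\delta(A')$, and assume $\delta'\leq\delta$. If
$\eps\geq\delta/4$, then \eqref{d.move} gives
\[
d_H(r(A),r(A'))\ \leq\ \eps+4(n-1)\delta\ \leq\ 20n\eps.
\]

So suppose $\eps<\delta/4$. Then $A$ has $n$ points, the closed
$\eps$-balls about them are disjoint, and each ball meets $A'$. Hence we
can write $A'=\{x'_1,\dots,x'_n\}$ with $d(x_i,x'_i)\leq\eps$.
Corresponding distances in $A$ and $A'$ differ by at most $2\eps$. In
particular $\delta-2\eps\leq\delta'$, so that
$u\delta-4\eps\leq u\delta'\leq u\delta$ for $u\in[1,2]$. Marking the
objects attached to $A'$ with primes, we obtain the squeeze
\begin{equation}\label{d.squeeze}
C_i(u\delta-6\eps)\ \subseteq\ C'_i(u\delta')\ \subseteq\
C_i(u\delta+2\eps).
\end{equation}

The set $C_i(u\delta)$ lies between the same two bounds, and the points of
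$A$ indexed by the upper bound form a $\frac52\delta$-connected set. Also,
$W(\mu_J,\mu'_J)\leq\eps$ for every $J$. So if $N(t)=|C_i(t)|$,
Lemma~\ref{L.squeeze} gives
\[
W\bigl(\mu_{C_i(u\delta)},\,\mu'_{C'_i(u\delta')}\bigr)\ \leq\
\eps+\tfrac52\,\delta\,\bigl(N(u\delta+2\eps)-N(u\delta-6\eps)\bigr).
\]
Integrate over $u\in[1,2]$, substituting $t=u\delta$. By convexity of $W$
and Lemma~\ref{L.telescope},
\[
d(\beta(\nu_i),\beta(\nu'_i))\ \leq\ W(\nu_i,\nu'_i)\ \leq\
\eps+\tfrac52\cdot8\eps(n-1)\ \leq\ 20n\eps .
\]
Since this holds for each $i$, we have $d_H(r(A),r(A'))\leq20n\eps$.
\end{proof}

\subsection{The order of the constant}\label{S2.growth}
Akofor and Kovalev \cite{AkK} proved that if $X$ is a nonzero normed
space, or a Hadamard space with more than one point, then every Lipschitz
retraction $X(n)\to X(n-1)$ has constant at least $n-3$. This left a gap
between the orders $n$ and $n^{3/2}$ even for Hilbert spaces.
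Theorem~\ref{T.retr} closes it.

\begin{corollary}\label{C.growth}
For every such $X$ and every $n\geq 2$, the infimum of the Lipschitz
constants of retractions $X(n)\to X(n-1)$ lies between $n-3$ and $20n$.
\qed
\end{corollary}

\section{Extending Lipschitz maps with several values}\label{S.ext}

\subsection{The questions}\label{S2.questions}
A metric space $X$ is a {\em $\lambda$-absolute Lipschitz retract} if
every $\ell$-Lipschitz map into $X$ from a nonempty subset of a metric
space $Z$ extends to a $\lambda\ell$-Lipschitz map on $Z$. Borsuk and Ulam
asked which properties of $X$ pass to $X(n)$. Whether this one does is
asked in Kovalev's papers \cite{K15,K16}, which settle the case of
finite-dimensional Euclidean spaces.

There is a parallel question for the space $X[n]$ of unordered $n$-tuples,
in which points are counted with multiplicity. We give it the metric
\[
d_B(x,y)\ =\ \min_{\pi}\ \max_i\ d(x_i,y_{\pi(i)}),
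\]
where $\pi$ runs over permutations. Almgren \cite{Alm} uses the metric
$\mathcal{G}$ in which the maximum is replaced by the $\ell_2$-norm, so
that $d_B\leq\mathcal{G}\leq\sqrt n\,d_B$. He showed that $\mathbb{R}^m[n]$
is bi-Lipschitz equivalent to a Lipschitz retract of a Euclidean space.
This gives an extension theorem whose constant depends on the dimension
$m$ of the target. The extension theorems of De Lellis and Spadaro
\cite{DS} and of Goblet \cite{G} have constants that depend instead on
the dimension of the domain. Bouafia, De Pauw and Goblet \cite{BDG}, who
study infinite-dimensional targets, ask whether $X[n]$ is an absolute
Lipschitz retract whenever $X$ is.

We shall answer both questions affirmatively. Near a point $z$ at which a
value is needed, the given map splits into separate sheets. We replace
each sheet by a single-valued map, and extend that. The splitting depends
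on a threshold, and as before we average over thresholds.

\subsection{Extending one sheet}\label{S2.rule}
Since a sheet exists only near $z$, we need a method of extension that
looks only at nearby points.

\begin{definition}\label{D.rule}
Let $Z$ be a metric space and $X$ a normed space. A {\em local extension
rule} assigns to each $1$-Lipschitz map $g\colon T\to X$, with
$T\subseteq Z$ finite and nonempty, a $2$-Lipschitz extension
$\ext g\colon Z\to X$, so that the following holds. If $z\in Z$, and
$T'\subseteq T$ contains every $s\in T$ with $d(z,s)\leq5\,d(z,T)$, then
$\ext(g|_{T'})(z)=\ext g\,(z)$.
\end{definition}

The first rule below is McShane's formula. The second is in the spirit of
the convex-analytic proofs of Kirszbraun's theorem \cite{BW,ALM}, with
some slack built in to make it local.

\begin{lemma}\label{L.rule}
A local extension rule exists if

\textup{(i)} $Z$ is any metric space and $X=\ell_\infty(\Gamma)$ for a set
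$\Gamma$, or

\textup{(ii)} $Z$ and $X$ are Hilbert spaces.
\end{lemma}

\begin{proof}
In both parts, let $\rho=d(z,T)$ be attained at $s_0\in T$.

(i) In each coordinate put $\ext g\,(z)=\min_{s\in T}(g(s)+2d(z,s))$. This
is a $2$-Lipschitz extension of $g$. If $d(z,s)>3\rho$, then in each
coordinate
\[
g(s)+2d(z,s)\ \geq\ g(s_0)+d(z,s)-\rho\ >\ g(s_0)+2\rho,
\]
so $s$ does not affect the minimum.

(ii) For a probability measure $\mu$ on $T$, write $\bar s_\mu=\E_\mu s$
and $\bar g_\mu=\E_\mu g(s)$, and set
\[
\Phi_z(\mu)\ =\ \E_\mu\|s-z\|^2+\|\bar s_\mu-z\|^2
-\tfrac14\,\E_\mu\|g(s)-\bar g_\mu\|^2 .
\]
Choose $\mu$ minimizing $\Phi_z$, and define $\ext g\,(z)=\bar g_\mu$.
Expanding the squares, we find that for every probability measure $\nu$
on $T$,
\begin{equation}\label{d.expand}
\Phi_z(\nu)-\Phi_z(\mu)\ =\ (\E_\nu\psi-\E_\mu\psi)
+\|\bar s_\nu-\bar s_\mu\|^2+\tfrac14\|\bar g_\nu-\bar g_\mu\|^2,
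\end{equation}
where
\[
\psi(s)\ =\ \|s-z\|^2+2\langle s-z,\,\bar s_\mu-z\rangle
-\tfrac14\|g(s)-\bar g_\mu\|^2 .
\]
Replacing $\nu$ by $\mu+\theta(\nu-\mu)$ and letting $\theta$ decrease to
$0$, we get $\E_\nu\psi\geq\E_\mu\psi$ for all $\nu$. In particular, $\mu$
is supported on points where $\psi$ is least.

Let $\mu'$ minimize $\Phi_{z'}$. Apply \eqref{d.expand} to $(z,\mu,\mu')$
and to $(z',\mu',\mu)$, and add. The difference
$\Phi_z(\nu)-\Phi_{z'}(\nu)$ is $-4\langle\bar s_\nu,z-z'\rangle$ plus a
constant. So, writing $p=\|\bar s_\mu-\bar s_{\mu'}\|$, we have
\[
2p^2+\tfrac12\|\bar g_\mu-\bar g_{\mu'}\|^2\ \leq\ 4p\,\|z-z'\|\ \leq\
2p^2+2\|z-z'\|^2 .
\]
Thus $\ext g$ is well defined and $2$-Lipschitz.

To locate the support of $\mu$, translate so that $z=0$. A variance is
half the mean squared distance between two independent samples, so the
variance of $g(s)$ is at most that of $s$. Hence
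\[
\tfrac34\,\E_\mu\|s\|^2+\tfrac54\|\bar s_\mu\|^2\ \leq\ \Phi_0(\mu)\ \leq\
\Phi_0(\mathbf{1}_{s_0})\ =\ 2\rho^2 .
\]
This gives $\E_\mu\|s\|^2\leq\frac83\rho^2$. Since
$\E_\mu\|s\|^2\geq\rho^2$, it also gives $\|\bar s_\mu\|\leq\rho$. For any
$s\in T$,
\[
\|g(s)-\bar g_\mu\|^2\ \leq\ \E_{s'\sim\mu}\|s-s'\|^2\ \leq\
\|s\|^2-2\langle s,\bar s_\mu\rangle+\tfrac83\rho^2,
\]
and therefore
$\psi(s)\geq\frac34\|s\|^2-\frac52\rho\|s\|-\frac23\rho^2$. If
$\|s\|>5\rho$ this exceeds $3\rho^2$, whereas $\psi(s_0)\leq3\rho^2$.

So $\mu$ is supported within $5\rho$ of $z$. It therefore remains a
minimizer when $T$ is cut down to $T'$, which proves locality. The case
$\rho=0$ shows that $\ext g$ extends $g$.
\end{proof}

\subsection{Putting the sheets together}\label{S2.sheets}
We treat sets and tuples together. Let $X$ be a normed space, and let $M$
be either $X(n)$ or $X[n]$, with its metric written simply $d$.

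If $M=X(n)$, assume that we are given a $\sigma$-Lipschitz retraction
$b\colon X(n)\to X$, where $\sigma\geq1$. If $M=X[n]$, let $b$ be the
arithmetic mean, defined on tuples of every size, and let $\sigma=1$; in
this case sizes $|P|$, inclusions and intersections take account of
multiplicity. In either case Lemma~\ref{L.squeeze} shows that if
$P_-\subseteq P,P'\subseteq P_+$ are nonempty parts of a member of $M$,
and $P_+$ is $\tau$-connected, then
\begin{equation}\label{d.b}
\|b(P)-b(P')\|\ \leq\ \sigma\tau\,(|P_+|-|P_-|).
\end{equation}

Let $S$ be a finite nonempty subset of a metric space $Z$, and let
$f\colon S\to M$ be $1$-Lipschitz. For $z\in Z$ and $t\geq0$, define
\[
S(z,t)=\{s\in S\mid d(z,s)\leq t/2\},\qquad
Y(z,t)=\textstyle\bigcup_{s\in S(z,t)}f(s).
\]
For $a\in Y(z,t)$, let $C(z,t,a)$ be the $t$-cluster of $a$ in the finite
set $Y(z,t)$. The triangle inequality shows that if
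$t'\geq t+2d(z,z')$, then
\begin{equation}\label{d.mono}
S(z,t)\subseteq S(z',t')\quad\mbox{and}\quad
C(z,t,a)\subseteq C(z',t',a).
\end{equation}
So each $z$ again determines a monotone path in a finite lattice, this
time the lattice of partitions of subsets of $\bigcup_{s\in S}f(s)$. By
\eqref{d.mono}, the paths of nearby points are squeezed together in the
sense of \S\ref{S2.Delta}. The clusters are our sheets:

\begin{lemma}\label{L.sheet}
Let $C$ be a $t$-cluster of $Y(z,t)$. Then for each $s\in S(z,t)$, the part
$f(s)\cap C$ is nonempty and $3t$-connected. Moreover, the map
$g_C(s)=b(f(s)\cap C)$ is $\sigma$-Lipschitz on $S(z,t)$.
\end{lemma}

\begin{proof}
If $s,s'\in S(z,t)$, each point of $f(s')$ has a {\em partner} in $f(s)$
at distance at most $d(s,s')\leq t$. In the case of tuples, the partners
can be assigned bijectively. A point and its partner lie in the same
$t$-cluster of $Y(z,t)$.

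Hence $f(s)\cap C$ is nonempty, and is within $d(s,s')$ of $f(s')\cap C$;
in the case of tuples the two have the same size. This gives the Lipschitz
bound. Finally, join two points of $f(s)\cap C$ by steps of length
$\leq t$ in $C$, and replace each intermediate point by a partner in
$f(s)$. The new steps have length $\leq3t$.
\end{proof}

\begin{proposition}\label{P.ext}
With $M$ and $\sigma$ as above, suppose that $Z$ and $X$ admit a local
extension rule. Then every $1$-Lipschitz map $f$ from a finite nonempty set
$S\subseteq Z$ into $M$ has a $1000\sigma n$-Lipschitz extension
$F\colon Z\to M$. If $X$ is a dual Banach space, $S$ need not be finite.
\end{proposition}

\begin{proof}
For $a\in Y(z,t)$ and $C=C(z,t,a)$, put
$c(z,t,a)=\sigma\ext(g_C/\sigma)(z)$, where $g_C$ has domain $S(z,t)$.
Then
\begin{equation}\label{d.c}
\|c(z,t,a)-g_C(s)\|\ \leq\ 2\sigma\,d(z,s)\qquad(s\in S(z,t)).
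\end{equation}

On $S$ let $F=f$. If $\rho=d(z,S)>0$, choose $s\in S(z,20\rho)$, and let
$F(z)$ be the set, or the tuple, of points
\[
F(z,a)\ =\ \frac1{20}\int_{20}^{40}c(z,u\rho,a)\,du\qquad(a\in f(s)).
\]
The choice of $s$ does not matter. Indeed, a point and its partner over
another member of $S(z,20\rho)$ share a cluster for every $t\geq20\rho$,
and $c(z,t,a)$ depends on $a$ only through its cluster.

Let $s_0\in S$ be nearest to $z$, and let $a\in f(s_0)$. By \eqref{d.c},
Lemma~\ref{L.sheet} and \eqref{d.b}, we have
$\|c(z,t,a)-a\|\leq2\sigma\rho+3\sigma t(n-1)$ for $t\geq 20\rho$. The
mean value of $t=u\rho$ is $30\rho$, so
\begin{equation}\label{d.near}
d(F(z),f(s_0))\ \leq\ 90\sigma n\rho .
\end{equation}
This holds trivially when $\rho=0$.

Now let $z,z'\in Z$, with $\eps=d(z,z')$ and
$\rho'=d(z',S)\leq\rho=d(z,S)$. Suppose first that $\eps\geq\rho/5$.
Points of $S$ nearest to $z$ and to $z'$ are at most $2\rho+\eps$ apart,
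so \eqref{d.near} gives
\[
d(F(z),F(z'))\ \leq\ 180\sigma n\rho+2\rho+\eps\ \leq\ 1000\sigma n\eps .
\]

Suppose then that $\eps<\rho/5$, so that $\rho'\geq\rho-\eps>0$. Since
$d(z',s_0)\leq\rho+\eps\leq10\rho'$, we may use $s_0$ in the definition of
both $F(z)$ and $F(z')$. Fix $a\in f(s_0)$ and $u\in[20,40]$, and write
\[
t=u\rho,\qquad t'=u\rho',\qquad t_-=t-42\eps,\qquad t_+=t+2\eps .
\]
Then $t-40\eps\leq t'\leq t$, while $t_-\geq11\rho$ and $t_+\leq41\rho$.
By \eqref{d.mono}, both $C=C(z,t,a)$ and $C'=C(z',t',a)$ contain
$C_-=C(z,t_-,a)$, and both are contained in $C_+=C(z,t_+,a)$.

Let $N(v)=|f(s_0)\cap C(z,v,a)|$ for $v\geq2\rho$, and $N(v)=1$ for smaller
$v$. This function is nondecreasing, with values in $[1,n]$. We claim that
\begin{equation}\label{d.claim}
\|c(z,t,a)-c(z',t',a)\|\ \leq\
2\sigma\eps+128\,\sigma\rho\,\bigl(N(t_+)-N(t_-)\bigr).
\end{equation}

If $N(t_+)>N(t_-)$, this is a crude estimate. By \eqref{d.c}, the two
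points on the left are within $2\sigma\rho$ of $g_C(s_0)$ and within
$3\sigma\rho$ of $g_{C'}(s_0)$ respectively. By Lemma~\ref{L.sheet} and
\eqref{d.b}, the latter points are at most
$3\sigma t_+(N(t_+)-N(t_-))$ apart. Since $3t_+\leq123\rho$, the claim
follows.

If $N(t_+)=N(t_-)$, then $f(s_0)\cap C_+=f(s_0)\cap C_-$. Let
$T=S(z,t_-)$, which contains $s_0$, and take $s\in T$ and
$y\in f(s)\cap C_+$. A partner $y_0\in f(s_0)$ of $y$ lies in the same
$t_-$-cluster of $Y(z,t_-)$ as $y$. Thus $y_0\in C_+$, hence
$y_0\in C_-$, hence $y\in C_-$. So $f(s)\cap C_+=f(s)\cap C_-$ for all
$s\in T$, and therefore $g_C$ and $g_{C'}$ have the same restriction $g$
to $T$.

By \eqref{d.mono}, $T$ lies in both $S(z,t)$ and $S(z',t')$. It contains
all points of $S$ within $\frac{11}2\rho$ of $z$, and these include the
points within $5\rho$ of $z$ and those within $5\rho'$ of $z'$. By
locality, $c(z,t,a)$ and $c(z',t',a)$ are the values at $z$ and $z'$ of
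the single $2\sigma$-Lipschitz map $\sigma\ext(g/\sigma)$. This proves
\eqref{d.claim}.

Averaging \eqref{d.claim} over $u$ and applying Lemma~\ref{L.telescope},
we get
\[
\|F(z,a)-F(z',a)\|\ \leq\
2\sigma\eps+128\,\sigma\rho\cdot\frac{44\eps(n-1)}{20\rho}
\ \leq\ 300\sigma n\eps .
\]
This holds for every $a\in f(s_0)$, so the proof for finite $S$ is
complete.

Finally, let $X$ be a dual space and $S$ any nonempty set. Fix $s_*\in S$.
For each finite $T$ with $s_*\in T\subseteq S$, extend $f|_T$ as above to
$F_T$, and list the points of $F_T(z)$ as $F_{T,1}(z),\dots,F_{T,n}(z)$,
repeating some if necessary. For fixed $z$ these points are bounded
independently of $T$. Choose an ultrafilter on the family of such $T$ that
contains $\{T\mid s\in T\}$ for every $s\in S$. Let $F(z)$ consist of the
$n$ weak$^*$ limits along it.

For $s\in S$, there are only finitely many ways of listing $f(s)$, so
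$F(s)=f(s)$. For $z,z'\in Z$, the set of pairs $(i,j)$ such that
\[
\|F_{T,i}(z)-F_{T,j}(z')\|\ \leq\ 1000\sigma n\,d(z,z')
\]
is constant on some member of the ultrafilter. For these pairs the
inequality passes to the limit, since the norm is weak$^*$ lower
semicontinuous. Hence $F$ has the required Lipschitz constant.
\end{proof}

\subsection{Absolute Lipschitz retracts}\label{S2.ALR}
We can now answer the questions of \S\ref{S2.questions}.

\begin{theorem}\label{T.ALR}
If $X$ is a $\lambda$-absolute Lipschitz retract, then $X(n)$ and $X[n]$
are $1000\lambda n$-absolute Lipschitz retracts.
\end{theorem}

\begin{proof}
First let $X=\ell_\infty(\Gamma)$, which is a dual space. The
coordinatewise maximum is a $1$-Lipschitz retraction $X(n)\to X$, so we
may take $\sigma=1$ for sets as well as for tuples. After rescaling the
given map, Lemma~\ref{L.rule}(i) and Proposition~\ref{P.ext} yield the
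constant $1000n$.

In general, embed $X$ isometrically in some $\ell_\infty(\Gamma)$. The
identity map of $X$ extends to a $\lambda$-Lipschitz retraction
$\ell_\infty(\Gamma)\to X$. Applied point by point, this gives
$\lambda$-Lipschitz retractions of $\ell_\infty(\Gamma)(n)$ onto $X(n)$
and of $\ell_\infty(\Gamma)[n]$ onto $X[n]$. Extend into the larger space,
and then retract.
\end{proof}

\subsection{A Kirszbraun theorem}\label{S2.K}
An infinite-dimensional Hilbert space is not an absolute Lipschitz
retract, so the next result is not contained in the last one.

\begin{theorem}\label{T.K}
Let $Z$ and $H$ be Hilbert spaces, of any dimensions, and let
$S\subseteq Z$ be nonempty. Every $\ell$-Lipschitz map $S\to H[n]$ extends
to a $1000n\ell$-Lipschitz map $Z\to H[n]$. Every $\ell$-Lipschitz map
$S\to H(n)$ extends to a map $Z\to H(n)$ with Lipschitz constant at most
$2000n\sqrt{\log 3n}\;\ell$.
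\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{L.rule}(ii) and
Proposition~\ref{P.ext}. For the second we also need a retraction
$b\colon H(n)\to H$ with $\sigma=2\sqrt{\log3n}$. The classical Steiner
point will do, as we now check.

Let $h_A(v)=\max_{a\in A}\langle a,v\rangle$ and
$b(A)=\E\,[h_A(G)\,G]$, where $G$ is a standard Gaussian vector in a
finite-dimensional subspace containing $A$. Enlarging the subspace adds to
$G$ an independent centered component orthogonal to $A$, so does not
change $b(A)$. Clearly $b(\{a\})=a$.

Let $d_H(A,A')=\eps$, and use a subspace containing both sets. Pairing
each point of either set with a nearest point of the other, we find that
$|h_A(G)-h_{A'}(G)|\leq\eps\max_{j\leq2n}|\xi_j|$, where the $\xi_j$ are
centered Gaussian variables of variance at most $1$. Since
$\E\exp(\xi_j^2/4)\leq\sqrt2$, Jensen's inequality gives
$\E\max_j\xi_j^2\leq4\log3n$. By the Cauchy--Schwarz inequality,
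$\langle b(A)-b(A'),v\rangle\leq\sigma\eps$ for every unit vector $v$, as
required.
\end{proof}

This yields a form of Almgren's theorem that is free of the dimension.
The embedding below is his, by sorted projections, with a Gaussian
direction in place of his finite list of directions. Dimension-free
embeddings of such quotients were already known (cf.\ \cite{EB}); our
contribution is the retraction.

\begin{corollary}\label{C.Almgren}
For every Hilbert space $H$, the space $(H[n],\mathcal{G})$ embeds in a
Hilbert space with distortion at most $3n^2$, in such a way that the image
is a $3000n^{7/2}$-Lipschitz retract of that space.
\end{corollary}

\begin{proof}
Let $v\mapsto G(v)$ be a linear isometry of $H$ onto a space of centered
Gaussian variables on a probability space $\Omega$. For $x\in H[n]$, let
$\iota(x)\in L_2(\Omega;\mathbb{R}^n)$ be the list
$G(x_1),\dots,G(x_n)$, sorted in increasing order. The Euclidean distance
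between two sorted lists is the least distance over all matchings, so
$\|\iota(x)-\iota(y)\|\leq\mathcal{G}(x,y)$.

A standard Gaussian variable has absolute value below $\theta$ with
probability at most $\theta$. So with probability at least $1/2$, all
$n^2$ of the inequalities $|G(x_i-y_j)|\geq\|x_i-y_j\|/(2n^2)$ hold. Hence
$\|\iota(x)-\iota(y)\|\geq\mathcal{G}(x,y)/(3n^2)$.

By Theorem~\ref{T.K}, $\iota^{-1}$ extends to all of
$L_2(\Omega;\mathbb{R}^n)$, with constant $3000n^3$ for $d_B$, and so with
constant $3000n^{7/2}$ for $\mathcal{G}$. Following this extension by
$\iota$ gives the retraction.
\end{proof}

\section{Examples and further questions}\label{S.more}

\subsection{The factor $n$ is needed}\label{S2.sharp}
The real line is a $1$-absolute Lipschitz retract. If $\mathbb{R}(n)$ is a
$\lambda$-absolute Lipschitz retract, its identity map extends to a
$\lambda$-Lipschitz map on $\mathbb{R}(n+1)$. So $\lambda\geq n-2$, by the
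result of \cite{AkK} quoted in \S\ref{S2.growth}. Thus
Theorem~\ref{T.ALR} has the right order for sets.

For tuples, the familiar $n$-th root function shows the same. Let $S$ be
the unit circle in $\mathbb{C}$, and let $f(w)\in\mathbb{C}[n]$ consist of
the solutions of $x^n=n^nw$. When $w$ moves through an angle $\alpha$,
each solution moves by at most $\alpha$, so $f$ is $(\pi/2)$-Lipschitz.

Let $F$ be a continuous extension of $f$ to the disc. The product of the
$n$ points of $F(z)$ is continuous in $z$, and equals $(-1)^{n-1}n^nz$ on
the circle. It therefore vanishes at some $z$. This $z$ is within
distance $1$ of a point $s\in S$, and $d_B(F(z),f(s))\geq n$. So extension
multiplies the Lipschitz constant by at least $2n/\pi$. As $\mathbb{C}$ is
both a Hilbert space and a $\sqrt2$-absolute Lipschitz retract,
Theorems~\ref{T.ALR} and~\ref{T.K} both have the right order for $d_B$.

\subsection{What remains open}\label{S2.open}
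For Almgren's metric $\mathcal{G}$, the example just given forces only a
factor of order $n^{1/2}$, while Theorem~\ref{T.K} gives order $n^{3/2}$.

\begin{question}\label{Q.G}
What is the true order of the Kirszbraun constant of
$(H[n],\mathcal{G})$? And for $H(n)$, can the factor $\sqrt{\log3n}$ in
Theorem~\ref{T.K} be removed?
\end{question}

Our proof also relies on having a rule for extending single-valued maps,
and not merely on the existence of extensions.

\begin{question}\label{Q.rule}
Suppose that Lipschitz maps from subsets of a metric space $Z$ into a
Banach space $X$ extend to $Z$ with bounded loss in the constant. Must the
same hold for maps into $X(n)$ and $X[n]$?
\end{question}

\section{Acknowledgements and notes}\label{S.notes}

The treatment of an order complex as a space of monotone paths, on which
one operates level by level, is taken from Bergman \cite{B}, who does not
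consider the problems studied here. The other references are quoted from
memory, and so without theorem numbers; my statements about what was
previously known are to the best of my knowledge. The proofs rely on those
references in only two ways: for the lower bound of \cite{AkK}, and for
the barycenter map on Hadamard spaces \cite{S}. No attempt has been made
to optimize the numerical constants.

\end{document}
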